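\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\mdim}{\operatorname{mdim}_{\mathrm M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}[thm]{Main Theorem}

\begin{document}

\title[Reconstruction theorems for arbitrary maps]{Takens-type reconstruction theorems for arbitrary maps of finite-dimensional compact metric spaces}
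\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Takens' reconstruction theorem, one-sided dynamical systems, natural extension, topological entropy, dynamical dimension, metric mean dimension}
\subjclass[2020]{Primary 37B02; Secondary 37B40, 37C45, 37M10, 54F45}

\maketitle

{\bf Abstract.} Takens' theorem recovers the state of a dynamical system from the time series of an observable. Its known topological versions for non-invertible maps require the fibers of the map to be $0$-dimensional. We remove this requirement.

Let $T$ be any continuous self-map of a finite-dimensional compact metric space $X$, and suppose that the points of period at most $n$ form a set of dimension less than $mn/2$ for every $n$. We prove that there is always an observable $f:X\to\R^m$ whose past values determine the present state. If $T$ has finite topological entropy, a generic observable has this property. If $T$ has no periodic points, one real observable and finitely many delays determine the state exactly. The generic statement comes from a formula for the dynamical dimension of $T$ in terms of periodic points and the growth of entropy at small scales. Examples show that the growth rate we allow is optimal.

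\section{Introduction}

In what follows $X$ is a nonempty compact metric space with metric $\rho$, maps are continuous, and $\N=\{0,1,2,\dots\}$. A {\it one-sided dynamical system} $(X,T)$ is given by a map $T:X\to X$, which need not be injective or surjective. An {\it observable} is a map $f:X\to\R^m$. A property is {\it generic} if it holds on a dense $G_\delta$-set. We write $P_n(T)$ for the set of points of period at most $n$, and $P(T)=\bigcup_nP_n(T)$.

Takens showed that a generic diffeomorphism \cite{Tak81}, and later a generic endomorphism \cite{Tak02}, of a compact manifold can be recovered from finitely many consecutive values of a generic observable. Fixed smooth or Lipschitz maps are treated in \cite{SYC91,BGS24}. For a fixed homeomorphism of a compact metric space, the theory that began with Jaworski \cite{Jaw74} gives the following (see also \cite{GQS18,GLM}).

\begin{thm}[Gutman \cite{Gut16}]
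Let $\dim X=d<\infty$ and let $T$ be a homeomorphism with $\dim P_n(T)<n/2$ for $1\le n\le 2d$. Then $x\mapsto (fT^j(x))_{j=0}^{2d}$ is an embedding for a generic $f\in C(X,\R)$.
\end{thm}

Locally injective maps were studied in \cite{AAM}. Kato treated the {\it doubly $0$-dimensional} maps, under which images and preimages of closed $0$-dimensional sets have dimension at most $0$.

\begin{thm}[Kato \cite{Kat21}, {\cite[Theorem 4.2]{Kat20}}]\label{kato}
Let $\dim X<\infty$ and let $T$ be doubly $0$-dimensional with $\dim P(T)\le0$. Then, for a generic $f\in C(X,\R)$, points with the same time series have eventually equal orbits, and the shift on the set of time series has the same entropy as $T$.
\end{thm}

In \cite{Kat20} he deduced reconstruction theorems for generic pairs $(T,f)$ on a large class of spaces. The question behind this work is posed in \cite[Problem 1.2]{KatR}.

\begin{prob}\label{problem}
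Can an arbitrary one-sided dynamical system be reconstructed from a time series?
\end{prob}

In this paper we answer Problem \ref{problem} for finite-dimensional spaces, with no hypothesis on the fibers of $T$. We say that $f$ {\it reconstructs} $(X,T)$ if the past and present values of $f$ along a bi-infinite orbit determine the present state. In that case the time series determine the natural extension, the entropy, and every orbit up to asymptotic equivalence. Our main result is Theorem \ref{main}. Under the usual condition $\dim P_n(T)<mn/2$ for all $n$, it says the following.
\begin{itemize}
\item Every map $T$ is reconstructed by some $f:X\to\R^m$.
\item Every map $T$ of finite entropy is reconstructed by a generic $f:X\to\R^m$. It is enough that the metric mean dimension be less than $m/2$.
\item If $T$ has no periodic points, the conclusion of Theorem \ref{kato} holds for some $f:X\to\R$, with finitely many delays.
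\end{itemize}
Section 7 shows that the second assertion fails when the metric mean dimension equals $m/2$. It also shows that, for generic observables, asymptotic equivalence cannot be improved to eventual equality, even when the entropy is zero.

These results do not follow by applying Theorem 1.1 to the natural extension. An observable on the natural extension may depend on the past of the orbit, while an observable on $X$ may not. In Proposition \ref{ex1} the natural extension is $0$-dimensional, and yet an open set of observables on $X$ fails to reconstruct.

We use the dynamical dimension $\dim(X,T)$ of Meyerovitch \cite{Mey26}. For homeomorphisms, Shi \cite{Shi26} proved that a generic $f:X\to[0,1]^m$ embeds $(X,T)$ in the two-sided shift when $\dim(X,T)<m/2$, extending \cite{Lin99,GT20}. In Section 4 we adapt his method to arbitrary maps, with only past observations available and with some of them missing. The main new step is in Section 5. There we construct markers that depend only on the future, and use them to glue separations of $X$ along orbits, in the presence of periodic points. This determines $\dim(X,T)$ for every map of a finite-dimensional space (Theorem \ref{formula}).

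\section{Definitions and notations}

We write $\dim$ for covering dimension (see \cite{Eng95,HW41}), use the maximum norm on $\R^m$, and put $\langle t\rangle=\min\{1,\max\{0,t\}\}$. Intervals of times are intervals of integers. Let
$$\per(T)=\max\Big\{0,\ \sup_{n\ge1}\frac{\dim P_n(T)}{n}\Big\}.$$
If $\dim X<\infty$, then $\per(T)<m/2$ if and only if $\dim P_n(T)<mn/2$ for all $n\geq 1$.

The {\it natural extension} of $(X,T)$ is the shift homeomorphism $\hat T$ of
$$\hat X=\{\hat x=(x_j)_{j\in\Z}\in X^\Z\mid T(x_j)=x_{j+1}\text{ for all }j\}.$$
We recall that $\dim\hat X\le\dim X$, that $T$ and $\hat T$ have the same topological entropy $h(T)$, and that every $T$-invariant probability measure lifts to a $\hat T$-invariant one.

Let $N(n,\epsilon)$ be the least number of sets that cover $X$ and have diameter less than $\epsilon$ for the metric $\max_{0\le j<n}\rho(T^jx,T^jy)$. The (lower) {\it metric mean dimension} \cite{LW00} is
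$$\mdim(T,\rho)=\liminf_{\epsilon\to0}\frac{h(\rho,\epsilon)}{|\log\epsilon|},\qquad\text{where } h(\rho,\epsilon)=\inf_{n\geq 1}\frac{\log N(n,\epsilon)}{n}.$$
It is zero when $h(T)<\infty$.

For a bounded function $u:X\to[0,\infty)$ put $S_nu=\sum_{j<n}uT^j$ and
$$\av(u)=\lim_{n\to\infty}\frac1n\sup S_nu=\inf_{n\geq 1}\frac1n\sup S_nu.$$
If $\av(u)<D$, there is $B$ with $S_nu\le Dn+B$ for all $n$. If $u$ is upper semi-continuous, the Krylov--Bogolyubov argument gives
\begin{equation}\label{KB}
\av(u)=\sup\Big\{\int u\,d\mu\ \Big|\ \mu\text{ is a $T$-invariant probability measure}\Big\}.
\end{equation}

The next definition is an averaged form of the trajectory-separation property of \cite[Definition 2.1]{Kat20}.

\begin{defn}
A {\em family} is a finite indexed collection $\cP=(A_a,B_a)_{a\in\Lambda}$ of pairs of disjoint closed subsets of $X$. A {\em cut} of $\cP$ is a map $g:X\to\R^\Lambda$ with $g_a<0$ on $A_a$ and $g_a>0$ on $B_a$ for all $a$. We put $\ord_g(x)=|\{a\mid g_a(x)=0\}|$ and
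$$\dim(\cP,T)=\inf_{g}\av(\ord_g),\qquad \dim(X,T)=\sup_{\cP}\dim(\cP,T).$$
\end{defn}

The cuts of $\cP$ form a nonempty convex open subset of $C(X,\R^\Lambda)$, and each $\ord_g$ is upper semi-continuous. We write $T^{-k}\cP=(T^{-k}A_a,T^{-k}B_a)_{a\in\Lambda}$. Unions of families are taken with disjoint index sets.

\medskip
Remark 1. Meyerovitch \cite{Mey26} defines $\dim(X,T)$ as $\sup_{\mathcal U}\inf_{\mathcal V}\sup_\mu\int\ord(\mathcal V,x)\,d\mu$. Here $\mathcal V$ runs over the finite open refinements of a finite open cover $\mathcal U$, and $x$ lies in $\ord(\mathcal V,x)+1$ members of $\mathcal V$. Our number is at most his, which is all we need for the comparison with \cite{Shi26}.

Indeed, suppose that no member of $\mathcal V$ meets both $A_a$ and $B_a$, for any $a$. Take a subordinate partition of unity $(\phi_V)$ and put $g_a=\sum_{V\cap B_a\ne\emptyset}\phi_V-\theta_a$, where $1$ and the numbers $\theta_a\in(0,1)$ are rationally independent. Any $k+1$ rational affine functions on a $k$-simplex of the nerve satisfy a nontrivial rational affine relation. Hence $\ord_g(x)\le\ord(\mathcal V,x)$, and \eqref{KB} applies.
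\medskip

For a map $\xi:X\to[0,1]^\Lambda$ put $\fr_\xi(x)=|\{a\mid 0<\xi_a(x)<1\}|$. We call $\xi$ a {\it code} of $\cP$ if $\xi_a=0$ on $A_a$ and $\xi_a=1$ on $B_a$ for all $a$.

\begin{lem}\label{code}
If $\dim(\cP,T)<D$, then $\cP$ has a code $\xi$ with $\av(\fr_\xi)<D$.
\end{lem}

\begin{proof}
Choose a cut $g$ and $n$ such that $w=\max S_n\ord_g<Dn$. No $w+1$ of the functions $g_aT^j$ $(j<n,\ a\in\Lambda)$ have a common zero. By compactness there is $\delta>0$ such that no $w+1$ of them have modulus less than $\delta$ at one point. We may assume that $|g_a|\ge\delta$ on $A_a\cup B_a$. Then $\xi_a=\langle\frac12+\frac{g_a}{2\delta}\rangle$ defines a code with $S_n\fr_\xi\le w$.
\end{proof}

Two kinds of families will be used. For $\epsilon>0$, cover $X$ by finitely many nonempty closed sets $A_a$ of diameter less than $\epsilon/2$, and let $B_a=\{y\mid\rho(y,A_a)\ge\epsilon/2\}$. Call this family $\cP_\epsilon$. If $\rho(x,y)\ge\epsilon$, then $x\in A_a$ and $y\in B_a$ for some $a$.

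For a map $\phi:X\to[0,1]^\Lambda$ and an integer $K\ge1$, let $\St(\phi,K)$ consist of the pairs
$$\big(\{\phi_a\le k/K\},\ \{\phi_a\ge(k+1)/K\}\big)\qquad(a\in\Lambda,\ 0\le k<K).$$
Every code $\xi$ of $\St(\phi,K)$ satisfies
\begin{equation}\label{stair}
\Big|\phi_a-\frac1K\sum_{k}\xi_{a,k}\Big|\le\frac1K\qquad(a\in\Lambda).
\end{equation}

\begin{lem}[General position]\label{gp}
Let $Y\subset X$ be $\sigma$-compact with $\dim Y\le e<\infty$. Let $\tau_1,\dots,\tau_p:Y\to X$ be injective maps such that $\tau_1y,\dots,\tau_py$ are distinct for each $y\in Y$.\\
$(1)$ For a generic $g\in C(X,\R^\Lambda)$ and all $y\in Y$, we have $\sum_i\ord_g(\tau_iy)\le e$.\\
$(2)$ For a generic $v\in C(X,\R)$ and all $y\in Y$, at most $e$ indices $i>1$ satisfy $v(\tau_iy)=v(\tau_1y)$.
\end{lem}

\begin{proof}
Cover $Y$ by countably many compact sets $Z\subset Y$ for which $\tau_1Z,\dots,\tau_pZ$ are disjoint. Fix $Z$ and $e+1$ of the functions $g_a\tau_i$. Having no common zero on $Z$ is an open condition on $g$. It is dense, because every map $Z\to\R^{e+1}$ is a uniform limit of maps that miss $0$ \cite[Theorem VI 1]{HW41}, and changes of $g$ on the disjoint sets $\tau_iZ$ extend to $X$ with the same size. Baire's theorem gives (1). For (2) use the functions $v\tau_i-v\tau_1$, and change $v$ only on the sets $\tau_iZ$ with $i>1$, keeping it fixed on $\tau_1Z$.
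\end{proof}

\section{Reconstructing observables}

As in \cite{Kat20}, let $I_{T,f}(x)=(fT^j(x))_{j\in\N}$, and let $\sigma_{T,f}$ be the shift on $I_{T,f}(X)$.

\begin{defn}
Let $J\subset\N$. An observable $f$ {\em reconstructs $(X,T)$ from $J$} if, for all $\hat x,\hat y\in\hat X$,
$$f(x_{-j})=f(y_{-j})\text{ for all }j\in J\quad\Longrightarrow\quad x_0=y_0.$$
When $J=\N$ we say that $f$ {\em reconstructs} $(X,T)$.
\end{defn}

\begin{prop}\label{conseq}
Suppose that $f$ reconstructs $(X,T)$.\\
$(1)$ For each $\epsilon>0$ there are $M\in\N$ and $\delta>0$ such that, for all $x,y\in X$, if $\|fT^j(x)-fT^j(y)\|\le\delta$ for $0\le j\le M$, then $\rho(T^Mx,T^My)<\epsilon$.\\
$(2)$ We have $\|fT^n(x)-fT^n(y)\|\to0$ if and only if $\rho(T^nx,T^ny)\to0$.\\
$(3)$ The map $I_{T,f}$ induces a conjugacy between the natural extensions of $T$ and $\sigma_{T,f}$. In particular, $h(T)=h(\sigma_{T,f})$.
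\end{prop}

\begin{proof}
Suppose that (1) fails for some $\epsilon$, and take counterexamples with $\delta=1/M$ for each $M\geq 1$. Move time $M$ to the origin and pass to a subsequence. In the limit we get $\hat x,\hat y\in\hat X$ with $f(x_j)=f(y_j)$ for $j\le0$ and $\rho(x_0,y_0)\ge\epsilon$, a contradiction.

Assertion (2) follows from (1) and the uniform continuity of $f$. The map in (3) is surjective by compactness. It is injective because the definition applies to every shift of $\hat x$ and $\hat y$.
\end{proof}

We say that $J$ is {\it $(\beta,B)$-dense} in an interval $K$ if $J\subset K$ and $|J\cap I|\ge\beta|I|-B$ for all finite intervals $I\subset K$. The {\it lower Banach density} $\dens(J)$ of $J\subset\N$ is the supremum of those $\beta$ for which $J$ is $(\beta,B)$-dense in $\N$ for some $B$.

Let $\cR(\epsilon,\beta,B)$ be the set of $f\in C(X,\R^m)$ for which some $M$ has the following property: if $J$ is $(\beta,B)$-dense in $[0,M]$ and $fT^j(x)=fT^j(y)$ for all $j\in J$, then $\rho(T^Mx,T^My)<\epsilon$. By compactness, $\cR(\epsilon,\beta,B)$ is open. If $f\in\cR(1/k,\beta,B)$ for all $k\geq 1$, then $f$ reconstructs $(X,T)$ from every set that is $(\beta,B)$-dense in $\N$. To see this, apply the property to $x_{-M}$ and $y_{-M}$.

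\section{Reconstruction of systems of small dynamical dimension}

The next lemma is a version of the linear algebra in \cite{Shi26}. The use of generic convolutions, Hall's theorem, order-preserving matchings and one extra column comes from that paper. Here the convolution is one-sided, rows may be missing, and we recover the entry at the time of the last observation.

\begin{lem}\label{linear}
Let $m,q\ge1$, $\Lambda=\{0,\dots,q-1\}$, $B\ge0$ and $0\le D<m\beta$. For every sufficiently large $N$ there is $M$ with the following property.

Let $C_0,\dots,C_N$ be real $m\times q$ matrices whose entries, taken together, are algebraically independent over $\mathbb Q$. Let $J$ be $(\beta,B)$-dense in $[0,M]$, and let $S\subset[0,M+N]\times\Lambda$ satisfy $|S\cap(I\times\Lambda)|\le D|I|+B$ for all intervals $I$. Suppose that $u:[0,M+N]\times\Lambda\to\R$ satisfies
$$\sum_{i=0}^NC_i\,u(j+i,\cdot)=0\qquad(j\in J).$$
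$(1)$ If $u=0$ outside $S$, then $u(M,a)=0$ for all $a$.\\
$(2)$ If $u$ is integer-valued outside $S$, then $u(M,a)=0$ whenever $(M,a)\notin S$.
\end{lem}

\begin{proof}
Put $\gamma=m\beta-D$ and $B'=(m+1)B+1$, and fix an integer $L>B'/\gamma$. Let $N\ge L$, and choose $M$ with $\gamma(M-2L)\ge DN+B'$.

Call $(j,b)\in J\times[0,m-1]$ a {\it row} at time $j$, and $(t,a)\in[0,M+N]\times\Lambda$ a {\it column} at time $t$. They are {\it adjacent} if $0\le t-j\le N$. Fix a column $\kappa_0=(M,a_0)$ and let $S'=S\cup\{\kappa_0\}$. Write $r(I)$ for the number of rows, and $c(I)$ for the number of columns of $S'$, with times in $I$. For intervals $I\subset[0,M]$ and $I'$ of the same length,
\begin{equation}\label{surplus}
r(I)-c(I')\ge\gamma|I|-B'.
\end{equation}
The right side is positive when $|I|\ge L$.

{\it Step 1: a matching.} Let $p\in[0,M+1]$ minimize $r([0,p))-c([0,p))$, and let $p'\in[-1,M]$ minimize $r((p',M])-c((p'+N,M+N])$. Both minima are at most $0$, so $p<L$ and $p'>M-L$. Minimality gives
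\begin{equation}\label{ends}
c([p,t])\le r([p,t]),\qquad c([t+N,p'+N])\le r([t,p'])\qquad(p\le t\le p').
\end{equation}
Let $Q$ be the set of columns of $S'$ with times in $[p,p'+N]$. Note that $\kappa_0\in Q$. We claim that every interval $[s,s']\subset[p,p'+N]$ satisfies
\begin{equation}\label{hall}
c([s,s'])\le r([s-N,s']\cap[p,p']).
\end{equation}
If $s-N\ge p$ and $s'\le p'$, this follows from \eqref{surplus} with $I=I'=[s-N,s']$. If exactly one of these two inequalities fails, it follows from \eqref{ends}. If both fail, it follows from
$$r([p,p'])-c([p,p'+N])\ge\gamma(M-2L)-DN-B'\ge0.$$

Given a subset of $Q$, group its columns according to the maximal intervals in the union of their intervals $[t-N,t]$, and apply \eqref{hall} to each group. This verifies Hall's condition. Hence there are a set $R$ of rows with times in $[p,p']$ and a bijection $Q\to R$ that sends each column to an adjacent row.

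{\it Step 2: a determinant.} Regard the entries $C_i(b,a)$ as indeterminates. Let $H$ be the matrix with rows $R$ and all the columns, whose entry at $(j,b),(t,a)$ is $C_{t-j}(b,a)$ if these are adjacent and $0$ otherwise. Give the row the position $j+b/m$, and the column the position $t+a/q$.

The order-preserving bijection $Q\to R$ also matches adjacent elements, since sorting two lists of times preserves the inequalities $0\le t-j\le N$. By the rearrangement inequality, it is the only bijection that minimizes the sum of the squared differences of positions. The difference of positions at an entry $C_i(b,a)$ is $i+a/q-b/m$. So this sum depends only on the monomial that the bijection contributes to the determinant of the square submatrix $H_Q$. The minimizing monomial therefore occurs exactly once, and $\det H_Q$ is a nonzero integer polynomial.

{\it Step 3: conclusion.} At the given values of the $C_i$ we have $Hu=0$ and $\det H_Q\neq0$. The columns of $H$ indexed by $S'\setminus Q$ are zero. In case (1) we get $H_Q(u|_Q)=0$, and so $u(\kappa_0)=0$.

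In case (2) let $\kappa_0\notin S$ and $Q_0=Q\setminus\{\kappa_0\}$. The vector $\sum_{\kappa\notin S}u(\kappa)H_\kappa$ lies in the span of the columns of $H_{Q_0}$. Hence
$$\sum_{\kappa\notin S}u(\kappa)\det(H_{Q_0}\,|\,H_\kappa)=0.$$
The left side is an integer polynomial in algebraically independent numbers, so it vanishes identically. Give $C_i(b,a)$ the degree $qi+a$. For $\kappa=(t,a)$, the polynomial $\det(H_{Q_0}\,|\,H_\kappa)$ is homogeneous of degree $qt+a$ plus a constant independent of $\kappa$. These degrees are distinct, so every term of the sum vanishes. By Step 2, $u(\kappa_0)=0$.
\end{proof}

A {\it filter} of a map $\xi:X\to\R^\Lambda$ is an observable $c+\sum_{i=0}^NC_i\,\xi T^i$, where $c\in\R^m$ and the $C_i:\R^\Lambda\to\R^m$ are linear.

\begin{prop}\label{approx}
Let $\xi$ be a code of a family that contains $T^{-k}\cP_\epsilon$ for some $k\in\N$, and suppose that $\av(\fr_\xi)<m\beta/2$. Then, for every $B\geq 0$, each filter of $\xi$ is a uniform limit of filters of $\xi$ that belong to $\cR(\epsilon,\beta,B)$.
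\end{prop}

\begin{proof}
Choose $D<m\beta$ and $B_1\ge B$ with $2S_n\fr_\xi\le Dn+B_1$ for all $n$. By adding zero coefficients we may suppose that the length $N$ of the filter is large enough for Lemma \ref{linear}, applied with $B_1$. Let $M$ be given by that lemma. An arbitrarily small change makes the entries of $C_0,\dots,C_N$ algebraically independent. Call the resulting filter $f$.

Let $J$ be $(\beta,B)$-dense in $[0,M+k]$, and let $fT^j(x)=fT^j(y)$ for $j\in J$. Put $u(t,a)=\xi_a(T^tx)-\xi_a(T^ty)$. Let $S$ be the set of $(t,a)$ for which one of these two terms lies in $(0,1)$. Suppose that $\rho(T^{M+k}x,T^{M+k}y)\ge\epsilon$. Then $\xi_a(T^Mx)=0$ and $\xi_a(T^My)=1$ for some $a$. So $(M,a)\notin S$ and $u(M,a)=-1$. This contradicts Lemma \ref{linear}(2) for $J\cap[0,M]$.
\end{proof}

\begin{thm}\label{generic}
Let $T$ be any map of a compact metric space $X$. A generic $f\in C(X,\R^m)$ reconstructs $(X,T)$ from every set $J\subset\N$ with
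$$m\cdot\dens(J)>2\dim(X,T).$$
In particular, if $\dim(X,T)<m/2$, a generic $f$ reconstructs $(X,T)$.
\end{thm}

\begin{proof}
Let $m\beta>2\dim(X,T)$. Any $f_0\in C(X,\R^m)$ is an affine function of a map $\phi:X\to[0,1]^m$. By Lemma \ref{code}, the family $\St(\phi,K)\cup\cP_\epsilon$ has a code $\xi$ with $\av(\fr_\xi)<m\beta/2$. By \eqref{stair}, $f_0$ is as close as we like to a filter of $\xi$ when $K$ is large. Proposition \ref{approx} now shows that the open set $\cR(\epsilon,\beta,B)$ is dense. Intersect these sets over rational $\epsilon$ and $\beta$ and over $B\in\N$.
\end{proof}

For a homeomorphism and $J=\N$, this contains the embedding theorem of \cite{Shi26}.

\section{The dynamical dimension of maps of finite-dimensional spaces}

{\it In this section we assume either that $\dim X=d<\infty$, or that $X$ is infinite and every forward orbit is dense (the minimal case).}

Markers for homeomorphisms were developed in \cite{Lin99,BC04,Gut15}. We need markers that are functions on $X$ and are reached in forward time. We do not ask them to be far apart, only to be rare.

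\begin{lem}[One-sided markers]\label{marker}
For each $\eta>0$ there is $L\geq 1$ with the following property. For every open set $O\supset P_L(T)$, there are a map $\psi:X\to[0,1]$ and $M\in\N$ such that\\
$(1)$ $\av(1_{\{\psi>0\}})\le\eta$, and\\
$(2)$ for each $x\notin O$ there is $i\in[0,M]$ with $\psi(T^ix)=1$.
\end{lem}

\begin{proof}
It suffices to find an open set $W$ with $\av(1_W)\le\eta$ that meets the forward orbit of every $x\notin O$. By compactness we can then take $\psi=\langle M\rho(\cdot,X\setminus W)\rangle$ with $M$ large (or $\psi=1$ if $W=X$). In the minimal case $T$ has no periodic points, and any nonempty open $W$ with $W\cap T^{-j}W=\emptyset$ for $1\le j\le1/\eta$ will do.

So let $\dim X=d$. Choose $\ell\geq 1$ with $(d+1)/(\ell+1)\le\eta/2$, and put $L=2\ell$. Choose an open set $O'$ with $P_L(T)\subset O'\subset\cl O'\subset O$.

{\it Step 1: markers in $\hat X$.} The compact set $Z=\{\hat x\mid x_0\notin O'\}$ is disjoint from $P_L(\hat T)$. Apply Lemma \ref{gp}(2) to $\hat X\setminus P_L(\hat T)$ and the maps $\hat T^i$, $|i|\le\ell$. We get $v\in C(\hat X,\R)$ with $v>1$ on $Z$ and $v<1$ on $P_L(\hat T)$, such that each $\hat x\notin P_L(\hat T)$ has at most $d$ indices $0<|i|\le\ell$ with $v(\hat T^i\hat x)=v(\hat x)$. Consider the open set
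$$\hat W=\{\hat x\mid v(\hat T^i\hat x)\ge v(\hat x)\text{ for at most $d+1$ indices }i\in[-\ell,\ell]\}.$$
Among $\ell+1$ consecutive times, an orbit visits $\hat W$ at most $d+1$ times, as one sees by considering the visit where $v$ is least. So $\hat W$ has measure at most $\eta/2$ for every invariant probability measure.

Let $\hat x\in Z$, and let $\hat y$ maximize $v$ on the closure of the two-sided orbit of $\hat x$. Then $v(\hat y)>1$, so $\hat y\notin P_L(\hat T)$, and therefore $\hat y\in\hat W$. Since $\hat W$ is open, the orbit of $\hat x$ meets it.

{\it Step 2: passing to $X$.} The set $\hat W$ is a union of sets $\{\hat x\mid x_{-n}\in V\}$ with $V$ open and $\{\hat x\mid x_{-n}\in\cl V\}\subset\hat W$. Finitely many of them meet all the orbits through $Z$. We may give these a common $n$, replacing $V$ by a preimage under a power of $T$. Let $W_1$ be the union of the corresponding sets $V$. Then $\{\hat x\mid x_{-n}\in\cl W_1\}\subset\hat W$. By lifting measures and using \eqref{KB} for $1_{\cl W_1}$, we get $\av(1_{W_1})\le\eta/2$. Moreover, every $\hat x\in Z$ has $x_j\in W_1$ for some $j\in\Z$.

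{\it Step 3: orbits that miss $W_1$.} Let $Y$ be the compact set of points whose forward orbits miss $W_1$, so that $TY\subset Y$. Each point of $\bigcap_nT^nY$ lies on a bi-infinite orbit contained in $Y$, and so belongs to $O'$ by Step 2. By compactness there is $k\ge1$ with $T^iY\subset O'$ for all $i\ge k$. Take an integer $k'\ge2/\eta$ and consider the open set
$$W_2=\{x\notin\cl O'\mid T^ix\in O'\text{ for }k\le i\le kk'\}.$$
It contains $Y\setminus O$. A visit to $W_2$ at time $t$ excludes visits at the times in $[t+k,t+kk']$. So there are at most $k$ visits among any $kk'$ consecutive times, and $\av(1_{W_2})\le\eta/2$. The set $W=W_1\cup W_2$ is as required.
\end{proof}

Cuts are much easier to construct if they may depend on time. For a family $\cP$ define
$$b_n(\cP)=\min_{g^{(0)},\dots,g^{(n-1)}}\ \max_{x\in X}\ \sum_{j=0}^{n-1}\ord_{g^{(j)}}(T^jx),$$
where each $g^{(j)}$ is a cut of $\cP$. Clearly $b_n(\cP\cup\cP')\le b_n(\cP)+b_n(\cP')$. The following proposition removes the dependence on time. The staggered thresholds in its proof go back to Kolmogorov and Ostrand \cite{Ost65}.

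\begin{prop}[Gluing]\label{glue}
For every family $\cP$ and every $n\ge1$,
$$\dim(\cP,T)\le\max\{\per(T),\ b_n(\cP)/n\}.$$
\end{prop}

\begin{proof}
Let $D$ be the right side, let $q$ be the number of pairs in $\cP$, and let $\eta>0$. Take cuts $g^{(0)},\dots,g^{(n-1)}$ that realize $b_n(\cP)$, and define $g^{(j)}$ for $j\in\Z$ by periodicity. Cutting an interval into complete periods and two remainders, we get
\begin{equation}\label{block}
\sum_{j\in I}\ord_{g^{(j-t)}}(T^jx)\le D|I|+2nq
\end{equation}
for all $x\in X$, $t\in\Z$ and finite intervals $I\subset\N$.

{\it Step 1: a cut near the periodic points.} Let $L$ be given by Lemma \ref{marker}. Apply Lemma \ref{gp}(1), for each $p\le L$, to the points of least period $p$ and the maps $T^0,\dots,T^{p-1}$. We get a cut $g^*$ of $\cP$ such that
$$S_p\ord_{g^*}(x)\le\dim P_p(T)\le\min\{Dp,d\}$$
whenever $x$ has least period $p\le L$. Thus $S_\ell\ord_{g^*}\le D\ell+d$ on $P_L(T)$ for every $\ell$. Fix $\ell_0\geq 1$ with $d/\ell_0\le\eta$. By upper semi-continuity, the same inequalities hold for all $\ell\le\ell_0$ on an open set $O\supset P_L(T)$. Cutting intervals into pieces of length $\ell_0$ and one remainder, we get
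\begin{equation}\label{near}
\sum_{j\in I}\ord_{g^*}(T^jx)\le(D+\eta)|I|+d\qquad\text{if }T^jx\in O\text{ for all }j\in I.
\end{equation}
In the minimal case take any cut $g^*$, and put $O=\emptyset$ and $d=0$.

{\it Step 2: the glued cut.} Let $\psi$ and $M$ be given by Lemma \ref{marker} for $O$. For $0\le i\le M$ put $s_i=\langle(M+1)\psi T^i-i\rangle$, and define
$$g=\sum_{i=0}^M\Big(s_i\prod_{i'<i}(1-s_{i'})\Big)g^{(-i)}+\Big(\prod_{i=0}^M(1-s_i)\Big)g^*.$$
At each point this is a convex combination of cuts, so $g$ is a cut of $\cP$.

Fix $x\in X$. Call $t\in\N$ a {\it marker} if $\psi(T^tx)>0$, and in that case put
$$k(t)=\lceil(M+1)\psi(T^tx)\rceil-1\in[0,M].$$
If $j+i$ is not a marker, then $s_i(T^jx)=0$. If $t=j+i$ is a marker, then $s_i(T^jx)=1$ for $i<k(t)$ and $s_i(T^jx)=0$ for $i>k(t)$.

Call the times $t$ and $t-k(t)$ {\it exceptional} for each marker $t$. Let $I\subset\N$ be an interval without exceptional times. For $j\in I$, all the numbers $s_i(T^jx)$ are $0$ or $1$. Also, the set of markers $t$ with $t-k(t)<j<t$ is the same for all $j\in I$.

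If this set is nonempty and $t$ is its least element, then $g(T^jx)=g^{(j-t)}(T^jx)$ on $I$, and \eqref{block} applies. If it is empty, then $g(T^jx)=g^*(T^jx)$ on $I$. In this case $T^jx\in O$ for all $j\in I$. Otherwise there would be $t\in[j,j+M]$ with $\psi(T^tx)=1$, so that $k(t)=M$, and $t-k(t)<j<t$ because $j$ is not exceptional. So \eqref{near} applies. In both cases
$$\sum_{j\in I}\ord_g(T^jx)\le(D+\eta)|I|+2nq+d.$$

The number of exceptional times in $[0,\ell)$ is at most twice the number of markers in $[0,\ell+M)$. This is at most $2\eta\ell+o(\ell)$, uniformly in $x$. Each exceptional time contributes at most $q$ to $S_\ell\ord_g(x)$, and creates at most one more interval. Therefore
$$\av(\ord_g)\le D+\eta+2\eta(q+2nq+d).$$
Since $n$, $q$ and $d$ do not depend on $\eta$, the proposition follows.
\end{proof}

\begin{thm}\label{formula}
Under the assumption of this section,
$$\dim(X,T)=\max\Big\{\per(T),\ \inf_\rho\mdim(T,\rho)\Big\},$$
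where $\rho$ runs over the metrics compatible with the topology of $X$. In particular, $\dim(X,T)=\per(T)$ if $h(T)<\infty$.
\end{thm}

\begin{proof}
{\it The upper bound.} Let $D>D'>\mdim(T,\rho)$, and let $\cP$ be a family of $q$ pairs. By Proposition \ref{glue} it suffices to find $n$ with $b_n(\cP)\le Dn$. We use random thresholds, as in \cite[Section 4]{LW00}.

Take a code $\phi$ of $\cP$ with a Lipschitz constant $\lambda$. Choose $\epsilon$ with $\lambda\epsilon<1$, $h(\rho,\epsilon)<D'|\log\epsilon|$ and $2^q\lambda^D\epsilon^{D-D'}<1$. Then choose $n$ and a cover of $X$ by at most $\epsilon^{-D'n}$ sets $E$ such that each $T^jE$ $(j<n)$ has diameter less than $\epsilon$. Let the $\theta_{j,a}$ be independent and uniformly distributed in $(0,1)$, and put $g^{(j)}_a=\phi_a-\theta_{j,a}$. Each $g^{(j)}$ is a cut.

The set $\phi_a(T^jE)$ lies in an interval of length $\lambda\epsilon$. So, for fixed $E$, the probability that at least $Dn$ of the $\theta_{j,a}$ lie in their intervals is at most $2^{nq}(\lambda\epsilon)^{Dn}$. The sum over all $E$ is less than $1$. Hence $b_n(\cP)\le Dn$.

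{\it The periodic points.} Let $k=\dim P_n(T)\ge1$. By the sum theorem, the fixed point set $Y$ of $T^p$ has dimension $k$ for some $p\le n$. By the Eilenberg--Otto theorem \cite[Theorem 1.7.9]{Eng95}, there are $k$ pairs of disjoint closed subsets of $Y$ such that any partitions between them in $Y$ have a common point. So every cut $g$ of this family has $\ord_g(x)=k$ at some $x\in Y$. Thus $\av(\ord_g)\ge k/p\ge k/n$, and $\dim(X,T)\ge\per(T)$.

{\it A good metric.} This step follows \cite[Theorem 4.3]{Lin99}; see also \cite{GPW26}. Let $D>D'>\dim(X,T)$ and $k\ge1$. Let $\mathcal O(D,k)$ be the set of maps $F$ from $X$ to the Banach space $c_0$ with the following property: for some $\epsilon<1/k$ and some $n\geq 1$, $X$ is covered by fewer than $\epsilon^{-Dn}$ sets of diameter less than $\epsilon$ for $\max_{j<n}\|FT^j(x)-FT^j(y)\|$. This set is open.

It is also dense. By \eqref{stair} and Lemma \ref{code}, every $F$ is approximated by affine functions of maps $\xi:X\to[0,1]^q$ with $S_n\fr_\xi\le D'n+B$ for all $n$ and some $B$. For such a function, record for each $j<n$ and each $a$ whether $\xi_a(T^jx)$ is $0$, $1$ or neither. In the last case record also its value, up to a small multiple of $\epsilon$. This gives a suitable cover by at most $3^{nq}(C/\epsilon)^{D'n+B}$ sets, with $C\geq 1$ independent of $n$ and $\epsilon$. That is fewer than $\epsilon^{-Dn}$ if $\epsilon$ is small and then $n$ is large.

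A generic $F\in C(X,c_0)$ is injective. So some injective $F$ lies in $\mathcal O(D,k)$ for all $k$ and all rational $D>\dim(X,T)$. The metric $\rho_F(x,y)=\|F(x)-F(y)\|$ then satisfies $\mdim(T,\rho_F)\le\dim(X,T)$.
\end{proof}

\section{Reconstruction theorem for arbitrary maps}

\begin{mainthm}\label{main}
Let $X$ be a compact metric space with $\dim X=d<\infty$. Let $T:X\to X$ be any map such that $\dim P_n(T)<mn/2$ for all $n\ge1$.\\
$(1)$ {\rm (Existence)} Some $f\in C(X,\R^m)$ reconstructs $(X,T)$.\\
$(2)$ {\rm (Genericity)} Suppose that $h(T)<\infty$, or more generally that $\mdim(T,\rho)<m/2$ for some compatible metric $\rho$. Then a generic $f\in C(X,\R^m)$ reconstructs $(X,T)$.\\
$(3)$ {\rm (Finitely many delays)} Suppose that $P(T)=\emptyset$. Then there are $f\in C(X,\R)$ and $k\in\N$ such that
$$fT^j(x)=fT^j(y)\text{ for }0\le j\le k\quad\Longrightarrow\quad T^k(x)=T^k(y).$$
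That is, the delay observation map at the times $0,\dots,k$ is a trajectory-embedding in the sense of \cite[Definition 3.1]{Kat20}.
\end{mainthm}

\begin{proof}
We prove (1). Let $\mathcal S$ be the set of all filters of all maps $\xi:X\to[0,1]^\Lambda$ with $\Lambda$ finite and $\av(\fr_\xi)<m/2$. Its closure $\mathcal G$ in $C(X,\R^m)$ is complete, and it contains the constants. By Baire's theorem it suffices to show that $\cR(\epsilon,1,0)\cap\mathcal G$ is dense in $\mathcal G$ for each $\epsilon>0$.

Let $f\in\mathcal S$ be a filter of $\xi$, and let $\av(\fr_\xi)<D<m/2$. Fix a large $K$. The functions $g_{a,k}=\xi_a-(k+\frac12)/K$ form a cut of $\St(\xi,K)$ with $\ord_g\le\fr_\xi$. Hence there is $B$ with
$$b_n(\St(\xi,K))\le Dn+B\qquad(n\ge1).$$

Next we claim that $b_n(T^{-n}\cP_\epsilon)\le d$ for every $n$. By Lemma \ref{gp}(1) with $Y=X$ and $p=1$, there are cuts $v^{(j)}$ of $T^{-j}\cP_\epsilon$ $(0\le j<n)$ with $\sum_j\ord_{v^{(j)}}\le d$ on $X$. Then $g^{(j)}=v^{(j)}T^{n-j}$ is a cut of $T^{-n}\cP_\epsilon$, and $g^{(j)}(T^jx)=v^{(j)}(T^nx)$. This proves the claim.

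Choose $n$ with $D+(B+d)/n<m/2$, and put $\cP=\St(\xi,K)\cup T^{-n}\cP_\epsilon$. Then $b_n(\cP)/n<m/2$. Since $\per(T)<m/2$, Proposition \ref{glue} gives $\dim(\cP,T)<m/2$. By Lemma \ref{code}, $\cP$ has a code $\xi'$ with $\av(\fr_{\xi'})<m/2$.

By \eqref{stair}, $\xi$ is within $1/K$ of a linear function of $\xi'$. So $f$ is within $C/K$ of a filter of $\xi'$, where $C$ depends only on the coefficients of $f$. By Proposition \ref{approx}, that filter is a limit of members of $\mathcal S\cap\cR(\epsilon,1,0)$. Since $K$ is arbitrary, (1) follows.

For (2), Theorem \ref{formula} gives $\dim(X,T)<m/2$, and Theorem \ref{generic} applies.

Finally we prove (3). Take an embedding $\iota:X\to\R^{2d+1}$, and put $q=2d+2$. Apply Lemma \ref{marker} with $O=\emptyset$ and $\eta<1/(2q)$, obtaining $\psi$ and an integer $M_0$. Let $\xi=(\psi,\psi\iota):X\to\R^q$. There are $D<1$ and $B$ such that, for all $x$ and $y$, at most $D|I|+B$ pairs $(t,a)$ with $t$ in an interval $I$ satisfy $\psi(T^tx)+\psi(T^ty)>0$.

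Take $N$, $M$ and $C_0,\dots,C_N$ as in Lemma \ref{linear} with $m=\beta=1$. Put $f=\sum_iC_i\,\xi T^i$ and $k=M+M_0$. Suppose that $fT^j(x)=fT^j(y)$ for $0\le j\le k$. Apply Lemma \ref{linear}(1) to $T^sx$ and $T^sy$ for $0\le s\le M_0$, with $u$ the difference of the values of $\xi$ along the two orbits. We get $\xi(T^tx)=\xi(T^ty)$ for $M\le t\le k$. At one of these times $\psi(T^tx)=1$. Then $\psi(T^ty)=1$ and $\iota(T^tx)=\iota(T^ty)$. Hence $T^k(x)=T^k(y)$.
\end{proof}

Remark 2. The condition on periodic points cannot be relaxed to $\dim P_n(T)\le mn/2$, even in (1) and for homeomorphisms. This follows from the van Kampen--Flores complexes; see \cite{GLM}.

\section{Sharpness of the reconstruction theorem}

Let $\Omega_r$ be the space of sequences of digits from $\{0,1\}^r$, and let $\pi:\Omega_r\to[0,1]^r$ be the surjection given by binary expansions. For $r=0$ both spaces are points. Two sequences that agree in exactly their first $k$ digits are at distance $2^{-k}$, so $\pi$ is $1$-Lipschitz.

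\begin{prop}\label{ex1}
For each $m\ge1$ there is a system $(X,T)$ with $\dim X=\lceil m/2\rceil$, $\dim\hat X=0$, $P(T)=\emptyset$ and $\inf_\rho\mdim(T,\rho)=m/2$, the infimum being attained, that has the following property. For every $f$ in a nonempty open subset of $C(X,\R^m)$, two bi-infinite orbits at a distance bounded away from $0$ have the same time series.
\end{prop}

\begin{proof}
For a $2$-adic integer $z$, put $r(z)=\lceil m/2\rceil$ if $z$ is even and $r(z)=\lfloor m/2\rfloor$ if $z$ is odd. Let $X$ consist of the triples $(z,s,\omega)$ with $s\in[0,1]^{r(z)}$, $\omega=(\omega_1,\omega_2,\dots)$ and $\omega_j\in\Omega_{r(z+j)}$. Define
$$T(z,s,\omega)=(z+1,\pi(\omega_1),(\omega_2,\omega_3,\dots)).$$
Then $\dim X=\lceil m/2\rceil$ and $P(T)=\emptyset$. A bi-infinite orbit is determined by its $z$- and $\omega$-coordinates, so $\dim\hat X=0$.

Put $f_0=(s,\frac12,\dots,\frac12)\in\R^m$ for even $z$, and $f_0=(\frac12,\dots,\frac12,s)\in\R^m$ for odd $z$. Let $\|f-f_0\|<1/4$. Take two points whose $z$-coordinates have opposite parity. Their fibers under $T$ contain cubes $\{(z,s,\omega)\}_s$ and $\{(z',s',\omega')\}_{s'}$, with $z$ even and $z'$ odd, say. The map
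$$(s,s')\mapsto f(z,s,\omega)-f(z',s',\omega')$$
from $[0,1]^m$ to $\R^m$ is within less than $1/2$ of $(s,s')\mapsto(s-\frac12,\frac12-s')$. By Brouwer's theorem it has a zero. So the two points have preimages of opposite parity with the same value of $f$. By iteration and compactness we get two bi-infinite orbits that have opposite parity at all times and the same time series.

Let points of opposite parity be at distance $1$. On each parity class let $\rho$ be the maximum of $|z-z'|_2$, $\|s-s'\|$ and $\sup_j2^{-j}\operatorname{dist}(\omega_j,\omega'_j)$. For $k\geq 1$, record $z$ modulo $2^k$, a dyadic cube of side $2^{-k}$ containing $s$, and the first $k$ digits of $\omega_1,\dots,\omega_{n+k}$. These data determine $n$ steps of the orbit up to $2^{-k}$. Hence
$$\log_2N(n,2^{1-k})\le k+km+k(n+k+1)m/2,$$
and $\mdim(T,\rho)\le m/2$. No compatible metric gives a smaller value than $m/2$, by Theorem \ref{main}(2).
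\end{proof}

In particular, for a non-invertible map the mean dimension of \cite{LW00}, which vanishes on finite-dimensional spaces, does not govern generic reconstruction.

\begin{prop}\label{ex2}
There is a system $(X,T)$ with $\dim X=1$, $h(T)=0$ and exactly one periodic point, that has the following property. For a generic $f\in C(X,\R)$ there are $x,y\in X$ with $I_{T,f}(x)=I_{T,f}(y)$ and $T^n(x)\ne T^n(y)$ for all $n$.
\end{prop}

\begin{proof}
Let $X$ be the one-point compactification of $\N\times[0,1]\times(\Omega_1\times\Omega_1\times\cdots)$. Put $T(\infty)=\infty$ and $T(n,s,\omega)=(n+1,\pi(\omega_1),(\omega_2,\omega_3,\dots))$. The only invariant probability measure is supported on $\infty$, so $h(T)=0$.

A {\it cylinder} is a set of $\omega$ obtained by fixing finitely many initial digits of finitely many $\omega_j$. A {\it box} is a set $\{n\}\times I\times U$, where $I$ is a dyadic interval and $U$ is a cylinder. For a given box, consider the following condition on $f$: there are $a<b<c$ in $I$, a cylinder $U'\subset U$ and $\lambda\in\R$ with
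$$\max\{f(n,a,\omega),f(n,c,\omega)\}<\lambda<f(n,b,\omega)\qquad(\omega\in U').$$
It is open and dense. So a generic $f$ satisfies it for every box.

Fix such an $f$, and start with any box at level $0$. Given a box at level $n$, choose $a,b,c,U',\lambda$ for it. Let $F_n$ and $F'_n$ be the sets where $f=\lambda$ in $\{n\}\times[a,b]\times U'$ and $\{n\}\times[b,c]\times U'$. They are compact and disjoint, and both project onto $U'$. Hence $TF_n=TF'_n$ is a box at level $n+1$, and we continue with this box.

Since $F_{n+1}\subset TF_n$ and $F'_{n+1}\subset TF'_n$, compactness gives $x$ and $y$ with $T^nx\in F_n$ and $T^ny\in F'_n$ for all $n$. These points are as required.
\end{proof}

So Theorem \ref{kato} is false without a hypothesis on the fibers, and the asymptotic conclusion in Theorem \ref{main}(2) cannot be replaced by eventual equality.

\section{Application: time series of one-sided dynamical systems}

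Suppose that an experimentalist records a reconstructing observable. By Proposition \ref{conseq}, for each accuracy $\epsilon$ there are a record length and a noise level at which the last observations determine the current state up to $\epsilon$, whatever the initial state was. The record may also have many gaps.

\begin{cor}
Let $\dim X<\infty$, $h(T)<\infty$ and $\dim P(T)\le0$. Then a generic $f\in C(X,\R)$ reconstructs $(X,T)$ from every $J\subset\N$ with $\dens(J)>0$, and so from every infinite set with bounded gaps.
\end{cor}

\begin{proof}
We have $\dim(X,T)=0$ by Theorem \ref{formula}. Apply Theorem \ref{generic}.
\end{proof}

The same two theorems give a one-sided counterpart of the Gutman--Tsukamoto theorem \cite{GT20}.

\begin{cor}
Let $T$ be a minimal map of an infinite compact metric space of any dimension, with $\mdim(T,\rho)<m/2$. Then a generic $f\in C(X,\R^m)$ reconstructs $(X,T)$.
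\end{cor}

The theorem of \cite{Kat20} on generic pairs assumes that two kinds of maps are dense in $C(X,X)$: the doubly $0$-dimensional maps, and the maps whose chain recurrent set $CR(T)$ is $0$-dimensional. For reconstruction in our sense the second assumption is enough.

\begin{cor}
Suppose that the maps $T$ with $\dim CR(T)=0$ are dense in $C(X,X)$. By \cite[Theorem 5.1]{KOU16}, this holds for every compact polyhedron. Then $f$ reconstructs $(X,T)$ for a generic pair $(T,f)\in C(X,X)\times C(X,\R)$.
\end{cor}

\begin{proof}
If $\dim CR(T)=0$, every family has a cut $g$ with $\ord_g=0$ on $CR(T)$. All invariant probability measures are supported on $CR(T)$, so $\dim(X,T)=0$ by \eqref{KB}. For each $\epsilon>0$, the pairs $(T,f)$ such that $f$ belongs to the set $\cR(\epsilon,1,0)$ defined by $T$ form an open set. By the proof of Theorem \ref{generic} this set is dense. Apply Baire's theorem.
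\end{proof}

We do not know the answers to the following two questions.

\begin{prob}
Under the hypotheses of Theorem \ref{main}, with periodic points allowed, is there $f:X\to\R^m$ such that points with the same time series have eventually equal orbits?
\end{prob}

\begin{prob}
Let $X$ be infinite-dimensional and $\dim(\hat X,\hat T)<\infty$. Is $(X,T)$ reconstructed by some $f:X\to\R^m$, for some $m$?
\end{prob}

\end{document}
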